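\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mF}{\mathfrak F}
\newcommand{\mE}{\mathfrak E}
\newcommand{\mH}{\mathfrak H}
\newcommand{\mX}{\mathfrak X}
\newcommand{\Ffin}{\mF_{\mathrm{fin}}}
\newcommand{\Fvc}{\mF_{\mathrm{vc}}}
\newcommand{\cll}{{\scriptstyle\mathbf L}}
\newcommand{\clh}{{\scriptstyle\mathbf H}}
\newcommand{\HFF}{\clh^{\mF}\mF}
\newcommand{\HFin}{\clh^{\Ffin}\Ffin}
\newcommand{\HV}{\clh^{\Fvc}\Fvc}
\newcommand{\hv}[1]{\clh^{\Fvc}_{#1}\Fvc}
\newcommand{\LHV}{\cll\clh^{\Fvc}\Fvc}
\newcommand{\eg}{\underline EG}
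\newcommand{\uueg}{\underline{\underline E}G}
\newcommand{\fpinfty}{\operatorname{FP}_\infty}
\newcommand{\cH}{\widehat{\operatorname H}}

\title[Extensions and change of family]{Extensions and change of family for hierarchically defined groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\LHV$, the Bredon analogue of Kropholler's hierarchy for virtually cyclic subgroups, is not closed under extensions. We construct a finitely generated group $N$ in this class, and a semi-direct product $N\rtimes\Z$ that fixes a point of every finite dimensional complex in which its virtually cyclic subgroups have acyclic fixed sets. It follows that the hierarchies for finite and for virtually cyclic subgroups differ, contrary to a conjecture of Dembegioti, Petrosyan and Talelli.

We also prove that $\LHV$ contains all elementary amenable groups and all linear groups, and that continuity of complete Bredon cohomology depends on the family. This answers four of the five questions of Nucinkis and Petrosyan. The remaining one is shown to be equivalent to a question of Lafont.
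\end{abstract}

\maketitle

\section{Introduction}

For many groups $G$, a finite dimensional model for the classifying space for proper actions $\eg$ can be promoted to one for $\uueg$, the classifying space with virtually cyclic isotropy. This has been done for hyperbolic groups \cite{JPL}, virtually polycyclic groups \cite{LW}, CAT(0)-groups \cite{Luck} and countable elementary amenable groups of finite Hirsch length \cite{DP1}. Lafont asked whether it can always be done \cite[46.4]{Lafont}. A closely related problem is whether the groups with a finite dimensional model for $\uueg$ form an extension closed class, see \cite{DP1}. In this paper we show that the hierarchical versions of both statements are false.

Let $\mF$ be a subgroup closed class of groups. All our actions on CW-complexes are cellular, and cell stabilisers fix their cells pointwise. We call a $G$-complex $X$ \emph{$\mF$-contractible}, respectively \emph{$\mF$-acyclic}, if $X^V$ is contractible, respectively acyclic, for each subgroup $V\leq G$ that lies in $\mF$. Following Dembegioti, Petrosyan and Talelli \cite{DPT}, put $\clh^{\mF}_0\mF=\mF$. For an ordinal $\alpha>0$, let $\clh^{\mF}_\alpha\mF$ consist of the groups that have a finite dimensional $\mF$-contractible complex each of whose stabilisers lies in $\clh^{\mF}_\beta\mF$ for some $\beta<\alpha$. The union of these classes is $\HFF$, and a group is in $\cll\HFF$ if its finitely generated subgroups are in $\HFF$. We write $\Ffin$ and $\Fvc$ for the classes of finite and of virtually cyclic groups.

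Nucinkis and Petrosyan \cite{NP} extended Kropholler's theorem \cite{Kr} to this setting: if $G\in\cll\HFF$ and the complete Bredon cohomology $\cH^*_{\mF}(G,-)$ is \emph{continuous}, that is, commutes with direct limits, then $G$ has a finite dimensional model for $E_{\mF}G$. The reach of this theorem depends on the size of the hierarchy. Both Kropholler's original class and $\HFin$ are extension closed, and it was conjectured in \cite[Conjecture 1.2]{DPT} that $\HFin$ and $\HV$ each coincide with Kropholler's class. In \cite{NP} it is shown that $\LHV$ is closed under extensions with virtually soluble kernel, and Question 6.4 there asks whether it is closed under all extensions. Our main result says that it is not.

\bigskip\noindent{\bf Theorem A.} {\sl There is a finitely generated infinite group $N\in\hv3$ and a semi-direct product $G=N\rtimes\Z$ such that $X^G$ is acyclic, and in particular non-empty, for every finite dimensional $\Fvc$-acyclic $G$-complex $X$.

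The group $G$ lies in $\HFin$ but not in $\LHV$. In particular, neither $\HV$ nor $\LHV$ is closed under extensions.}\bigskip

Thus the virtually cyclic case of the conjecture in \cite{DPT} fails already inside $\HFin$.

The fixed point property is obtained by the strategy of Arzhantseva, Bridson, Januszkiewicz, Leary, Minasyan and \'Swi\c atkowski \cite{ABJ}: use Helly's theorem to deal with one dimension at a time, and then form a common quotient. Their groups lie outside Kropholler's hierarchy altogether. Our difficulty is that the fixed point property has to disappear on passing from $G$ to $N$. We arrange this by means of twisted shift automorphisms of certain graph products, and by forming the common quotient in a way that keeps an action of $N$ on a negatively curved $2$-complex.

On the positive side, we answer Question 6.5 of \cite{NP} and remove the hypothesis of integral characteristic from \cite[Theorem 5.9]{NP}.

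\bigskip\noindent{\bf Theorem B.} {\sl The class $\LHV$ is closed under extensions with elementary amenable kernel. It contains all elementary amenable groups and all linear groups over fields.}\bigskip

The main tool here is a version of \cite[Theorem B]{NP} that applies to every group mapping onto $\Z$. Finally, we give negative answers to Questions 6.1 and 6.2 of \cite{NP}.

\bigskip\noindent{\bf Theorem C.} {\sl There is a group $G_1$ for which $\cH^*(G_1,-)$ is continuous but $\cH^*_{\Ffin}(G_1,-)$ is not. There is a group $G_2$ for which $\cH^*_{\Ffin}(G_2,-)$ is continuous but $\cH^*_{\Fvc}(G_2,-)$ is not.}\bigskip

We do not settle the remaining Question 6.3 of \cite{NP}, nor Lafont's question. In Proposition \ref{equiv} we show that these two are equivalent.

\section{Background on hierarchies and fixed points}

Each class $\clh^{\mF}_\alpha\mF$ is subgroup closed, and a group with a finite dimensional model for $\uueg$ lies in $\hv1$. Since virtually cyclic groups lie in $\HFin$, induction on $\alpha$ gives $\HV\subseteq\HFin$. We shall use the following known results.

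\begin{proposition}\label{known}\leavevmode
\begin{itemize}
\item[(a)] $\HV$ is closed under countable directed unions and finite extensions \cite[Theorem 5.8]{NP}. More precisely, a countable ascending union of $\hv1$-groups lies in $\hv2$, by its action on the associated tree.
\item[(b)] $\HFin$ is closed under extensions and contains all countable linear groups in characteristic zero \cite[5.4, 5.6]{DPT}.
\item[(c)] $\hv1$ contains all virtually polycyclic groups \cite[5.13]{LW}, all finitely generated linear groups in positive characteristic \cite[Corollary 5]{DP2} and all groups acting properly and cocompactly by isometries on proper \emph{CAT(0)}-spaces \cite{Luck}. The last of these include all finitely generated Coxeter groups \cite[Chapter 12]{Davis}.
\end{itemize}
\end{proposition}

The next two observations are standard.

\begin{lemma}\label{pull}
Let $\pi\colon G\to Q$ be an epimorphism with $Q\in\HV$. If $\pi^{-1}(V)\in\HV$ for every virtually cyclic $V\leq Q$, then $G\in\HV$.
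\end{lemma}

\begin{proof}
An $\Fvc$-contractible $Q$-complex is $\Fvc$-contractible as a $G$-complex, and its stabilisers in $G$ are the preimages of those in $Q$. Now use induction on the least $\alpha$ with $Q\in\hv\alpha$.
\end{proof}

\begin{lemma}\label{join}
Let $X$ and $Y$ be finite dimensional $G$-complexes. Suppose that, for each virtually cyclic $V\leq G$, at least one of $X^V$ and $Y^V$ is contractible. Then the join $X*Y$ is finite dimensional and $\Fvc$-contractible, and each of its stabilisers is contained in a stabiliser of $X$ or of $Y$.
\end{lemma}

\begin{proof}
We have $(X*Y)^V=X^V*Y^V$, and the join of a contractible complex with any complex, possibly empty, is contractible. The other assertions are clear.
\end{proof}

We need the following form of Helly's theorem, compare \cite[\S3.6]{ABJ}.

\begin{lemma}\label{helly}
Let $X$ be a $G$-complex of dimension at most $k-3$ and let $G_1,\dots,G_k$ be subgroups of $G$. For $J\subseteq I=\{1,\dots,k\}$ put $G_J=\langle G_i\mid i\in J\rangle$. If $X^{G_J}$ is acyclic whenever $\emptyset\neq J\neq I$, then $X^{G_I}$ is acyclic.
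\end{lemma}

\begin{proof}
Let $X_J=X^{G_J}=\bigcap_{i\in J}X^{G_i}$ and $U=\bigcup_i X^{G_i}$. The augmented cellular chain complexes form a Mayer--Vietoris sequence
$$0\to\widetilde C_*(X_I)\to\bigoplus_{|J|=k-1}\widetilde C_*(X_J)\to\dots\to\bigoplus_{|J|=1}\widetilde C_*(X_J)\to\widetilde C_*(U)\to0.$$
It is exact, since each cell of $U$, including the empty cell in degree $-1$, contributes the augmented chain complex of a non-empty simplex. The $k-1$ middle terms have no homology. Hence $\widetilde H_j(X_I)\cong\widetilde H_{j+k-1}(U)$, and this vanishes for all $j\geq-1$ because $\dim U\leq k-3$.
\end{proof}

Lastly, we recall graph products. Given a simplicial graph with a group at each vertex, the graph product is the quotient of the free product of these groups in which the groups at any two joined vertices commute. Killing the other vertex groups defines a retraction onto the graph product over any full subgraph. A \emph{letter} is a non-trivial element of a vertex group. A word is \emph{reduced} if, between any two of its letters at the same vertex $x$, there is a letter at a vertex that is neither equal nor joined to $x$. By Green's normal form theorem \cite{Green}, every element is represented by a reduced word, and this word is unique up to repeatedly swapping neighbouring letters at joined vertices.

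\section{Twisted shifts of graph products}

Fix $k\geq4$. Let $m_k=p_1\cdots p_k$ be the product of the first $k$ odd primes, so that $3$ divides $m_k$. Let
$$H_k=\Big\{v\in\Z^k \;\Big|\; \sum v_i=0\Big\}\rtimes S_k$$
be the affine Coxeter group of type $\widetilde A_{k-1}$. It has Coxeter generators $b_1,\dots,b_k$, and every proper subset of these generates a finite group. Let $h\in H_k$ be the translation by $e_1-e_2$.

Consider the graph with vertex set $\Z/m_k$ in which distinct vertices $x$ and $y$ are joined if and only if $x-y$ is \emph{not} a unit modulo $m_k$. Note that $x$ and $x+1$ are never joined. Let $W_k$ be the graph product over this graph with a copy of $H_k$ at each vertex. It is a finitely generated Coxeter group.

For $a\in H_k$ and an integer $j=qm_k+x$ with $0\leq x<m_k$, we write
$$a[j]=\text{the element }h^qah^{-q}\text{ in the copy of $H_k$ at the vertex }x.$$
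The vertex group at $x$ is then $H_k[x]=H_k[j]$. The rule $a[j]\mapsto a[j+1]$ defines an automorphism of $W_k$. We put
$$E_k=W_k\rtimes\langle t\rangle,\qquad t\,a[j]\,t^{-1}=a[j+1],$$
where $t$ has infinite order.

\begin{proposition}\label{fix}
If $X$ is an $\Fvc$-acyclic $E_k$-complex of dimension at most $k-3$, then $X^{E_k}$ is acyclic.
\end{proposition}

\begin{proof}
Write $m=m_k$. For a positive divisor $n$ of $m$ let $D_n=\langle H_k[0],t^n\rangle$, so that $D_1=E_k$.

First let $n>1$. The vertex groups $H_k[0],H_k[n],\dots,H_k[m-n]$ commute pairwise and generate their direct product. Put $s=h[0]^{-1}t^n$. For $a\in H_k$ we have
$$s\,a[jn]\,s^{-1}=a[(j+1)n]\quad\text{if }0\leq j<m/n-1,$$
and
$$s\,a[m-n]\,s^{-1}=h[0]^{-1}a[m]\,h[0]=a[0].$$
Thus $s$ permutes the $m/n$ factors cyclically, without any twist. Let $G_i=\langle b_i[0],s\rangle$ for $1\leq i\leq k$. If $J$ is a non-empty proper subset of $\{1,\dots,k\}$, then $P=\langle b_i\mid i\in J\rangle$ is finite, and so $G_J\cong P^{m/n}\rtimes\langle s\rangle$ is virtually cyclic. The groups $G_i$ together generate $D_n$. By Lemma \ref{helly}, $X^{D_n}$ is acyclic.

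Now apply Lemma \ref{helly} again, this time to $G_i=D_{m/p_i}$. Here $G_J=D_n$ with $n=\prod_{i\notin J}p_i$, and $n>1$ whenever $J$ is a proper subset. Hence $X^{D_1}$ is acyclic.
\end{proof}

The proposition would also hold with $h=1$. In that case, however, $t^{m_k}$ would be central in $E_k$. The twist by $h$ gives infinite orbits of letters under $t$, which is what we need in order to form a common quotient.

\begin{lemma}\label{letters}
There are elements $u_1,u_2,\dots$ of $H_k$ such that the elements $h^qu_n^{\varepsilon}h^{-q}$, for $q\in\Z$, $n\geq1$ and $\varepsilon=\pm1$, are pairwise distinct. In particular, none of them has order $1$ or $2$.
\end{lemma}

\begin{proof}
Let $\sigma=(1\,2\,3)$ and $u_n=(n(e_4-e_1),\sigma)$. Then
$$h^qu_nh^{-q}=\big(n(e_4-e_1)+q(e_1-2e_2+e_3),\,\sigma\big),$$
which determines $n$ and $q$. The inverses have linear part $\sigma^{-1}\neq\sigma$.
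\end{proof}

\section{Proof of Theorem A}

Let $W$ be the free product of the groups $W_k$ for $k\geq4$. It is again a graph product, and $t$ acts on it factor by factor. Since $W$ is an ascending union of finitely generated Coxeter groups, Proposition \ref{known} shows that all subgroups of $W$ lie in $\hv2$.

We begin by defining $N$ and $G$. For $k\geq4$, let $\mathcal B_k$ be the disjoint union of the sets of Coxeter generators of the groups $H_l$ with $l\geq4$ and $|l-k|=1$. For $b\in\mathcal B_k$ and $2\leq j\leq7m_k+1$ choose $a_{b,j}\in H_k$, using a different term of the sequence of Lemma \ref{letters} for each pair $(b,j)$. The \emph{relators} are the words
$$r_{k,b,i}=b[i]\;a_{b,2}[i+2]\;a_{b,3}[i+3]\cdots a_{b,7m_k+1}[i+7m_k+1],$$
where $k\geq4$, $b\in\mathcal B_k$ and $i\in\Z$. We call $b[i]\in W_l$ the \emph{special} letter of this relator, and the others, which lie in $W_k$, its \emph{ordinary} letters. Read cyclically, the ordinary letters go seven times round $\Z/m_k$ in steps of one.

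Let $R$ be the normal closure of the relators in $W$. It is invariant under $t$, because $t\,r_{k,b,i}\,t^{-1}=r_{k,b,i+1}$. Put
$$N=W/R,\qquad G=N\rtimes\langle t\rangle.$$

\begin{lemma}\label{onto}
For every $k\geq4$, the natural maps $W_k\to N$ and $E_k\to G$ are surjective.
\end{lemma}

\begin{proof}
If $|l-k|=1$, the relators express a set of generators of $W_l$ as elements of $W_k$. So all the $W_k$ have the same image in $N$, and this image is $N$.
\end{proof}

Our main task is to show that $N\in\hv3$. We start with a splitting of $W$. Let $A\leq W$ be generated by all the vertex groups other than the groups $H_k[0]$, $k\geq4$. Let $C_k\leq A\cap W_k$ be generated by the vertex groups of $W_k$ at the vertices joined to $0$, and put $B_k=C_k\times H_k[0]$. Comparing presentations, we see that $W$ is obtained from $A$ by amalgamating each $B_k$ along $C_k$. Let $T$ be the Bass--Serre tree of this splitting. It has \emph{black} vertices $gA$, \emph{white} vertices $gB_k$ and edges $gC_k$. The automorphism $t$ does not preserve the splitting.

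Call a letter \emph{marked} if it lies in $H_k[0]$ for some $k$. Exactly seven ordinary letters of $r_{k,b,i}$ are marked. If its special letter is marked as well, then $3$ divides $i$. In that case the two cyclic neighbours of the special letter have indices $i+2$ and $i+7m_k+1$, which are prime to $3$, and so they are not marked. Thus no two marked letters are cyclically adjacent. Replacing each relator by a cyclic permutation, we may write it as
$$r=y_1w_1y_2w_2\cdots y_nw_n,\qquad n\in\{7,8\},$$
where $y_j\in H_{k_j}[0]$ is a marked letter and $w_j$ is a non-empty word in unmarked letters. Subscripts are read modulo $n$. At least one of $y_j$ and $y_{j+1}$ is ordinary. So, if the ordinary letters of $r$ lie in $W_k$, we have:
\begin{itemize}
\item[(i)] The word $w_j$ has at most one letter from each vertex group, and it contains an ordinary letter from $H_k[1]$ or from $H_k[-1]$.
\item[(ii)] If $k_j=k_{j+1}$, then both equal $k$, and the retraction $W\to W_k$ sends $w_j$ to a word $z_1z_2\cdots z_{m_k-1}$ in which $z_x$ is a letter at the vertex $x$.
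\end{itemize}
Since $\pm1$ is not joined to $0$, the retractions of $W$ onto $H_k[1]$ and $H_k[-1]$ kill every $C_p$. In particular, (i) shows that $w_j$ lies in no $C_p$.

We define the \emph{corner} with label $(r,j,+)$ to be the triple $(k_j,w_j,k_{j+1})$, and the corner with label $(r,j,-)$ to be $(k_{j+1},w_j^{-1},k_j)$. The next lemma is our small cancellation condition.

\begin{lemma}\label{corner}
Let $(p,w,q)$ and $(p,w',q)$ be corners, and suppose that $cw=w'c'$ in $W$ with $c\in C_p$ and $c'\in C_q$. Then the two corners have the same label, and $c=c'=1$.
\end{lemma}

\begin{proof}
By (i), $w$ contains a letter $z$ in some $H_k[\pm1]$ that is an ordinary letter or the inverse of one. Retracting onto this vertex group and using (i) for $w'$, we see that $w'$ also contains $z$. Special letters have order $2$, and $z$ does not. By Lemma \ref{letters}, the element $z=a_{b,j}^{\varepsilon}[i+j]$ determines $k$, $b$, $j$, $\varepsilon$ and $i$. So it occurs only once among all the relators and their inverses. Hence the labels agree and $w=w'$.

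It remains to show that $c=1$. If $p\neq q$, this follows by applying the retraction $W\to W_p$ to the equation $c=wc'w^{-1}$.

Suppose that $p=q$. Then $p=k$ by (ii), and in $W_k$ we have
$$c\,z_1\cdots z_{m-1}=z_1\cdots z_{m-1}\,c',\qquad m=m_k.$$
Write $c$ and $c'$ as reduced words. Their letters lie at vertices $x$ with $2\leq x\leq m-2$. Both sides of the equation are then reduced: a letter of $c$ at $x$ is separated from $z_x$ by $z_{x-1}$, and a letter of $c'$ at $x$ is separated from $z_x$ by $z_{x+1}$. So the two sides differ by swaps, and in particular the same vertices occur in $c$ and in $c'$. Suppose $c\neq1$ and let $x$ be the least of these vertices. On each side, $z_{x-1}$ is the only letter at $x-1$. It is preceded by a letter at $x$ on the left, but not on the right. This is impossible, since $x$ and $x-1$ are not joined.
\end{proof}

We now build a complex for $N$. The construction is a simple instance of Gromov's method for making small cancellation complexes non-positively curved, developed for graphs of groups by Martin \cite{Martin}; see also \cite{Brown}. We use the following case of \cite[III.$\mathcal C$.4.17]{BH}. Consider a complex of groups over a connected piecewise hyperbolic $2$-complex with finitely many isometry types of cells. Suppose that, in the local development at each vertex, every embedded cycle in the link has length at least $2\pi$. Then the complex of groups is developable, and its simply connected development is a complete CAT($-1$)-space.

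\begin{proposition}\label{complex}
The group $N$ acts by cellular isometries on a complete $2$-dimensional \emph{CAT($-1$)}-complex $X$ with finitely many isometry types of cells, in such a way that:
\begin{itemize}
\item[(a)] every point stabiliser embeds in $W$, and one of them is isomorphic to $A$;
\item[(b)] the setwise stabiliser of any geodesic line embeds in $W$ or in $\operatorname{Isom}(\R)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) We first construct a $W$-complex $\widetilde X$. For each white vertex of $T$ and each unordered pair of distinct black neighbours of it, add an edge between the two neighbours, called a \emph{chord}, and fill in the resulting \emph{white triangle}. This gives a $W$-complex $T^+$ that deformation retracts onto $T$.

For a relator $r=y_1w_1\cdots y_nw_n$, define $g_j\in W$ for $j\in\Z$ by $g_0=1$ and $g_j=g_{j-1}y_jw_j$. The black vertices $g_{j-1}A$ and $g_jA=g_{j-1}y_jA$ are distinct neighbours of the white vertex $g_{j-1}B_{k_j}$. We obtain a bi-infinite path in $T$, whose two edges at $g_jA$ are
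\begin{equation}\label{pair}
gC_{k_j}\quad\text{and}\quad gw_jC_{k_{j+1}},\qquad\text{where }g=g_{j-1}y_j.
\end{equation}
These are distinct, since $w_j$ lies in no $C_p$. So the path is a line, along which $r$ translates. Let $\ell_r\subset T^+$ be the line formed by the chords from $g_{j-1}A$ to $g_jA$. For each relator $r$ and each coset $f\langle r\rangle$ in $W$, attach to $T^+$ a cone on $f\ell_r$. The result is a simply connected $W$-complex $\widetilde X$. The apex of the cone has stabiliser $f\langle r\rangle f^{-1}$, and all other points outside $T^+$ have trivial stabiliser.

Make each triangle of each cone a hyperbolic triangle with angle $2\pi/7$ at the apex and angles $\pi/3$ at the two black vertices. This fixes the length of the chords. Make each white triangle an isosceles hyperbolic triangle with the chord as base and with angle $2\pi/3$ at the white vertex.

\medskip\noindent(2) We check the link condition at the vertices of $T$. The link of a white vertex is a complete graph with edges of length $2\pi/3$, so the condition holds there.

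Consider the link of a black vertex $v$. Each chord lies in exactly one white triangle. So the link of $v$ in $T^+$ is a disjoint union of stars, one for each edge of $T$ at $v$. Each edge from $v$ to an apex adds to the link an arc of length $2\pi/3$. This arc joins the two distinct stars given by a translate of the pair \eqref{pair}.

The group $W$ permutes the oriented arcs at all black vertices freely, with one orbit for each label of a corner. The oriented arc given by $g\in W$ and a corner $(p,w,q)$ runs from the star of $gC_p$ to the star of $gwC_q$. Suppose that the arc given by $g'$ and $(p,w',q)$ has the same initial and terminal stars. Then $c=g'^{-1}g$ lies in $C_p$, and $cw\in w'C_q$. By Lemma \ref{corner}, the labels agree and $g=g'$. Hence any two stars are joined by at most one arc. As stars are trees, every embedded cycle in the link of $v$ contains at least three arcs, and so has length at least $2\pi$.

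\medskip\noindent(3) We pass to the quotient. Take the complex of groups associated with the action of $W$ on the barycentric subdivision of $\widetilde X$. Its fundamental group is $W$. Replace the local group at each apex by the trivial group. This is possible because all cells properly containing an apex have trivial local group. The new complex of groups has fundamental group $W/R=N$. Its local developments are unchanged except at the apices, where the link is now the cycle $\ell_r/\langle r\rangle$, of length $2\pi n/7\geq2\pi$.

It is therefore developable, and its development $X=R\backslash\widetilde X$ is a complete CAT($-1$)-space. Developability means that the local groups inject into $N$. So $R$ acts freely on $T^+$, and the map from $T^+$ onto its image $Y\subset X$ is a regular covering with group $R$. The stabiliser of a point of $Y$ is isomorphic to the stabiliser in $W$ of a lift of that point. Points outside $Y$ have trivial stabiliser. This proves (a).

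Let $\gamma$ be a geodesic line in $X$ with setwise stabiliser $S$. If $\gamma\not\subset Y$, then $\gamma$ contains a point with trivial stabiliser, so $S$ acts faithfully on $\gamma$. If $\gamma\subset Y$, then $R$ permutes the lifts of $\gamma$ to $T^+$ simply transitively, so the stabiliser in $W$ of one lift maps isomorphically onto $S$. This proves (b).
\end{proof}

The use of axes in the next proof is familiar from \cite{JPL,DP2}.

\begin{corollary}\label{kernel}
$N\in\hv3$.
\end{corollary}

\begin{proof}
Since $X$ has finitely many isometry types of cells, each element of $N$ either fixes a point or translates along an axis \cite{Bridson}. In the second case the axis is the only geodesic line preserved by that element, because $X$ is CAT($-1$). Let $\mathcal A$ be the set of these axes, regarded as a discrete $N$-set.

Let $V\leq N$ be virtually cyclic. If $V$ has a bounded orbit in $X$, then $X^V$ is a non-empty convex subcomplex, hence contractible. Otherwise $V$ has an infinite cyclic normal subgroup whose generator has an axis. This axis is the only line preserved by $V$, so $\mathcal A^V$ is a single point. By Lemma \ref{join}, the $3$-dimensional complex $X*\mathcal A$ is $\Fvc$-contractible.

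By Proposition \ref{complex}, each stabiliser embeds in $W$ or is a countable subgroup of $\operatorname{Isom}(\R)$. A group of the second kind is an ascending union of finitely generated virtually abelian groups. So all stabilisers lie in $\hv2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The group $N$ is finitely generated by Lemma \ref{onto}. It lies in $\hv3$ by Corollary \ref{kernel}, and it contains a copy of $A$. In particular, $N$ is infinite and $G$ is not virtually cyclic.

Let $Z$ be a finite dimensional $\Fvc$-acyclic $G$-complex, and choose $k\geq\dim Z+4$. The epimorphism $E_k\to G$ makes $Z$ an $\Fvc$-acyclic $E_k$-complex. By Proposition \ref{fix}, $Z^G=Z^{E_k}$ is acyclic.

Suppose that $G\in\hv\alpha$ with $\alpha$ minimal. Then $\alpha>0$, and $G$ is itself a stabiliser in any complex witnessing this. That contradicts the minimality of $\alpha$. So $G\notin\HV$, and since $G$ is finitely generated, $G\notin\LHV$. On the other hand, $N\in\HV\subseteq\HFin$, and so $G\in\HFin$ by Proposition \ref{known}(b).
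\end{proof}

The same argument shows that $G\notin\cll\HFF$ for any subgroup closed class $\mF$ that contains $\Fvc$ but not $G$. Since $G$ has non-abelian free subgroups, this applies to the classes of virtually abelian, virtually polycyclic and amenable groups.

\section{Some groups in $\LHV$}

Let $G$ now be any group with an epimorphism $\varphi\colon G\to\Z$, and let $K$ be its kernel. We call a subgroup $H\leq G$ \emph{fibred} if $H\not\leq K$ and $H\cap K$ is finitely generated. Every virtually cyclic subgroup not contained in $K$ is fibred.

\begin{lemma}\label{fibred}
Let $H$ and $H'$ be fibred subgroups and let $x\in G$.
\begin{itemize}
\item[(a)] If $H\cap H'\not\leq K$, then $\langle H,H'\rangle$ is fibred.
\item[(b)] If $H\cap xHx^{-1}\not\leq K$, then $\langle H,x\rangle$ is fibred.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be the group in question, and choose $g\notin K$ in the given intersection. Then $P$ is a quotient of a group $\widetilde P$, which is the amalgam $H*_{\langle g\rangle}H'$ in (a), and an HNN-extension of $H$ along $\langle g\rangle$ in (b). Let $\widetilde K$ be the kernel of the composite $\widetilde P\to P\to\Z$. Since $\varphi(g)\neq0$, the group $\widetilde K$ has finitely many orbits of edges on the Bass--Serre tree of $\widetilde P$. Its vertex stabilisers are conjugates of $H\cap K$ or $H'\cap K$. Hence $\widetilde K$ is finitely generated, and so is its image $P\cap K$.
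\end{proof}

For $g\in G\smallsetminus K$, let $M(g)$ be the union of all fibred subgroups containing $g$. By Lemma \ref{fibred}(a) this union is directed, so $M(g)$ is a subgroup.

\begin{theorem}\label{model}
Let $\mH$ be the family of those subgroups of $G$ that are contained in $K$ or in some $M(g)$. Then $\mH$ contains all virtually cyclic subgroups of $G$, and there is a $2$-dimensional model for $E_{\mH}G$.
\end{theorem}

\begin{proof}
The first assertion is clear. If $g'\in M(g)\smallsetminus K$, then some fibred subgroup contains both $g$ and $g'$, so $M(g')=M(g)$ by Lemma \ref{fibred}(a). Thus distinct members of $\mathcal M=\{M(g)\mid g\notin K\}$ intersect inside $K$.

The group $G$ acts on $\mathcal M$ by conjugation. If $x$ normalises $M(g)$, then some fibred subgroup contains both $g$ and $xgx^{-1}$, so $x\in M(g)$ by Lemma \ref{fibred}(b). Hence each $M\in\mathcal M$ is its own stabiliser.

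Let $G$ act on $\R$ by translations through $\varphi$, and consider $\R*\mathcal M$. If $H\leq K$, its fixed set is $\R*\mathcal M^H$, which is contractible. If $H\not\leq K$, its fixed set is $\mathcal M^H$. This is a point if $H\in\mH$ and is empty otherwise.
\end{proof}

Call a countable group $K$ \emph{good} if every extension with kernel $K$ and virtually cyclic quotient lies in $\HV$. By Lemma \ref{pull}, the same then holds for every extension with kernel $K$ and quotient in $\HV$. The group $N$ of Theorem A is not good. The next result shows that a failure of this kind can always be traced to a finitely generated group.

\begin{corollary}\label{local}
A countable group $K$ is good if all its finitely generated subgroups are good.
\end{corollary}

\begin{proof}
By Proposition \ref{known}(a) we have $K\in\HV$, and it is enough to consider an extension $G$ with $G/K\cong\Z$. Its fibred subgroups lie in $\HV$ by hypothesis. There are only countably many of them, so each $M(g)$ lies in $\HV$. Now apply Theorem \ref{model}.
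\end{proof}

\begin{theorem}\label{ea}
Countable elementary amenable groups are good.
\end{theorem}

\begin{proof}
We use the description of Kropholler, Linnell and Moody \cite[\S3]{KLM}. Let $\mX_0$ consist of the trivial group. Let $\mX_{\alpha+1}$ consist of the extensions of locally $\mX_\alpha$ kernels by finitely generated virtually abelian quotients, and take unions at limit ordinals. These classes are subgroup closed, and their union is the class of elementary amenable groups. We show by induction that countable $\mX_\alpha$-groups are good. Only the successor step needs proof.

Let $K\in\mX_{\alpha+1}$. By Corollary \ref{local}, we may assume that $K$ is finitely generated. Choose a normal locally $\mX_\alpha$ subgroup $L$ such that $K/L$ has an abelian subgroup of finite index $n$. Let $K_0$ be the intersection of the finitely many subgroups of index $n$ in $K$, and let $K_1=[K_0,K_0]$. Then $K_1$ is characteristic in $K$ and contained in $L$. It is good by induction and Corollary \ref{local}.

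If $K$ is normal in $G$ and $G/K$ is virtually cyclic, then $G/K_1$ is virtually polycyclic, and so lies in $\HV$. Since $K_1$ is good, $G\in\HV$.
\end{proof}

\begin{theorem}\label{linear}
Every countable linear group over a field lies in $\HV$.
\end{theorem}

\begin{proof}
In positive characteristic this follows from Proposition \ref{known}(a) and (c). So we work over an algebraically closed field of characteristic zero. Let $G$ be a countable subgroup of a linear algebraic group $\mathbf G$ of dimension at most $d$. By Proposition \ref{known}(b), $G\in\clh^{\Ffin}_\alpha\Ffin$ for some $\alpha$. We use induction on the pair $(d,\alpha)$, ordered lexicographically. If $d=0$ or $\alpha=0$, then $G$ is finite. Passing to a subgroup of finite index, we may assume that $\mathbf G$ is connected.

Suppose that the soluble radical $\mathbf R$ of $\mathbf G$ is non-trivial. Then the image of $G$ in $\mathbf G/\mathbf R$ lies in $\HV$ by induction, and $G\in\HV$ by Theorem \ref{ea}.

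Now suppose that $\mathbf G$ is semisimple. Let $X$ be a finite dimensional $\Ffin$-contractible $G$-complex whose stabilisers lie in classes $\clh^{\Ffin}_\beta\Ffin$ with $\beta<\alpha$. Let $Y$ be the order complex of the poset of non-trivial closed connected soluble subgroups of $\mathbf G$, on which $G$ acts by conjugation. It has dimension less than $d$. No member of this poset is normal in $\mathbf G$, so every stabiliser of $Y$ lies in an algebraic group of dimension less than $d$. By induction, all stabilisers of $X$ and $Y$ lie in $\HV$.

Let $V\leq G$ be infinite and virtually cyclic, and let $\mathbf V$ be the identity component of its Zariski closure. Then $\mathbf V$ is non-trivial, abelian and normalised by $V$. If $V$ normalises a member $\mathbf S$ of the poset, then so does $\mathbf V$, and $\mathbf{SV}$ is again a member normalised by $V$. The inclusions $\mathbf S\leq\mathbf{SV}\geq\mathbf V$ give a contraction of $Y^V$. For finite $V$, the complex $X^V$ is contractible. By Lemma \ref{join}, $G\in\HV$.
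\end{proof}

Theorem B follows by applying Theorems \ref{ea} and \ref{linear} to finitely generated subgroups.

\section{Change of family}

Let $\mF$ be a family of subgroups of $G$. We work with contravariant modules over the orbit category $\mathcal O_{\mF}G$, and write $\Z_{\mF}$ for the constant module. Recall from \cite[\S3]{NP} that
$$\cH^0_{\mF}(G,M)=\varinjlim_n\,[\Omega^n\Z_{\mF},\Omega^nM],$$
where $\Omega^n$ is the $n$-th syzygy and the brackets denote morphisms modulo those that factor through a projective. If $\cd_{\mF}G<\infty$, then $\cH^*_{\mF}(G,-)$ vanishes.

For a subfamily $\mE\subseteq\mF$, let $\Z_{\mE}$ be the submodule of $\Z_{\mF}$ whose value at $G/H$ is $\Z$ if $H\in\mE$ and $0$ otherwise.

\begin{lemma}\label{stable}
Suppose that $\cH^0_{\mF}(G,-)$ is continuous, and that $\mF$ is a directed union of subfamilies. Then one of these subfamilies, $\mE$, has the following property. Let $\Phi$ be an exact functor from $\mathcal O_{\mF}G$-modules to a module category that sends projectives to modules of finite projective dimension. If $\Phi(\Z_{\mE})$ has finite projective dimension, then so does $\Phi(\Z_{\mF})$.
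\end{lemma}

\begin{proof}
The module $\Z_{\mF}$ is the directed union of the modules $\Z_{\mE}$. By continuity, the class of the identity in $\cH^0_{\mF}(G,\Z_{\mF})$ comes from $\cH^0_{\mF}(G,\Z_{\mE})$ for some $\mE$. So for some $n$ and some projective $P$, the module $\Omega^n\Z_{\mF}$ is a direct summand of $\Omega^n\Z_{\mE}\oplus P$. The result follows, because $\Phi(M)$ has finite projective dimension if and only if $\Phi(\Omega^nM)$ does.
\end{proof}

\begin{proposition}\label{central}
Let $\mF$ be a family of virtually cyclic subgroups of $G$ such that $\cH^0_{\mF}(G,-)$ is continuous. Then there are $K_1,\dots,K_n\in\mF$ with the following property. If $H\in\mF$ is not conjugate into any $K_i$, then every torsion-free subgroup of the centraliser $C_G(H)$ has finite cohomological dimension.
\end{proposition}

\begin{proof}
Apply Lemma \ref{stable} to the subfamilies generated by finitely many subgroups, and let $K_1,\dots,K_n$ generate the resulting family $\mE$. Let $H\in\mF\smallsetminus\mE$ and let $D\leq C_G(H)$ be torsion-free. Evaluation at $G/H$ is an exact functor $\Phi$ to $\Z D$-modules. It sends a free module to a permutation module whose stabilisers are trivial or infinite cyclic, and such a module has projective dimension at most one. Now $\Phi(\Z_{\mE})=0$ and $\Phi(\Z_{\mF})=\Z$. Hence $\cd D<\infty$.
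\end{proof}

\begin{proof}[Proof of Theorem C]
Thompson's group $F$ is torsion-free, of type $\fpinfty$ and of infinite cohomological dimension \cite{BG}. Ordinary complete cohomology is continuous for every group of type $\fpinfty$ \cite[4.1]{Kr}.

Leary and Nucinkis \cite{LN} constructed a group $\Gamma$ of type VF with infinitely many conjugacy classes of finite subgroups. Then $G_1=\Gamma\times F$ is of type $\fpinfty$, so $\cH^*(G_1,-)$ is continuous. Given finitely many finite subgroups of $G_1$, some finite subgroup of $\Gamma$ is conjugate into none of them, and its centraliser contains $F$. By Proposition \ref{central}, $\cH^*_{\Ffin}(G_1,-)$ is not continuous.

The group $G_2=\Z^2\times F$ is torsion-free and of type $\fpinfty$, so $\cH^*_{\Ffin}(G_2,-)=\cH^*(G_2,-)$ is continuous. Finitely many cyclic subgroups of $G_2$ cannot contain all cyclic subgroups of the central factor $\Z^2$. By Proposition \ref{central}, $\cH^*_{\Fvc}(G_2,-)$ is not continuous.
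\end{proof}

Question 6.3 of \cite{NP} asks whether statement (a) below holds, and Lafont's question asks whether (b) holds.

\begin{proposition}\label{equiv}
The following are equivalent.
\begin{itemize}
\item[(a)] For every group $G$ with $\cd_{\Ffin}G<\infty$, the functor $\cH^*_{\Fvc}(G,-)$ is continuous.
\item[(b)] Every group $G$ with $\cd_{\Ffin}G<\infty$ has $\cd_{\Fvc}G<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (b) implies (a). Assume (a), and let $\cd_{\Ffin}G<\infty$. Let $\Gamma$ be the free product of copies $G^{(1)},G^{(2)},\dots$ of $G$. Its action on the Bass--Serre tree shows that $\cd_{\Ffin}\Gamma<\infty$ \cite[4.1]{DPT}. So $\cH^0_{\Fvc}(\Gamma,-)$ is continuous.

Apply Lemma \ref{stable} to the families generated by all finite subgroups of $\Gamma$ together with finitely many virtually cyclic ones, and let $\mE$ be the resulting family. The retractions onto the free factors show that a virtually cyclic subgroup can have infinite intersection with conjugates of at most one $G^{(i)}$. Hence, for some $i$, the members of $\mE$ contained in $G^{(i)}$ are exactly its finite subgroups.

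Let $\Phi$ be restriction to $G^{(i)}\cong G$, which is exact and preserves projectives. The Bredon chain complex of a finite dimensional model for $\eg$ is a free resolution of $\Phi(\Z_{\mE})$ of finite length. Therefore $\Phi(\Z_{\Fvc})$ has finite projective dimension, that is, $\cd_{\Fvc}G<\infty$.
\end{proof}

We close with two questions about possible improvements of Theorem A. Our use of Helly's theorem depends on finite subgroups of unbounded order.

\begin{question}
Does every torsion-free group in $\HFin$ lie in $\LHV$?
\end{question}

\begin{question}
Is there a group $N\in\hv1$ with a semi-direct product $N\rtimes\Z$ outside $\LHV$?
\end{question}

Such a semi-direct product would have a finite dimensional classifying space for proper actions, and so would refute both statements of Proposition \ref{equiv}.

\end{document}
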